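\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\mc\mathcal
\newcommand{\NN}{\mathbb Z_{>0}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\yy}{\mathbf y}
\newcommand{\T}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharper linear independence measures\\ for values of $q$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix coprime integers $q_1,q_2$ with $|q_1|>|q_2|\ge1$, and write
\[
q=\frac{q_1}{q_2},\qquad\gamma=\frac{\log|q_2|}{\log|q_1|}.
\]
To a polynomial $P\in\QQ[z]$ of degree $d\ge1$ with no root among $q,q^2,\ldots$ attach the entire function
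\[
f(z)=\sum_{n=0}^\infty\frac{z^n}{E_n},\qquad E_n=\prod_{k=1}^nP(q^k).
\]
Throughout, $s_1,\ldots,s_m\in\NN$, and $\alpha_1,\ldots,\alpha_m\in\QQ^*$ satisfy
\begin{equation}\label{eq-cond}
\alpha_j/\alpha_k\notin q^{\ZZ}\quad(j\ne k),\qquad\alpha_j\notin P(0)q^{\NN}.
\end{equation}
Put $S=s_1+\ldots+s_m$ and $r=dS$. For $\vec A=(A_0,A_{j,k,\sigma})\in\ZZ^{1+r}$ let
\[
\Lambda(\vec A)=A_0+\sum_{j=1}^m\sum_{k=0}^{d-1}\sum_{\sigma=0}^{s_j-1}A_{j,k,\sigma}f^{(\sigma)}(\alpha_jq^k),\qquad
H=\max\Bigl\{2,\max_{j,k,\sigma}|A_{j,k,\sigma}|\Bigr\}.
\]
Call a pair $(M_1,M_2)$ of positive numbers \emph{admissible} if, provided $\gamma<1/M_2$, all $\vec A\ne\vec0$ satisfy
\[
|\Lambda(\vec A)|\ge H^{-\mu-C_0/\sqrt{\log H}},\qquad\mu=\frac{(1-\gamma)M_1}{1-\gamma M_2}-1,
\]
with $C_0$ independent of $\vec A$. The numbers $1,f^{(\sigma)}(\alpha_jq^k)$ are then linearly independent over~$\QQ$. Rochev~\cite{Rochev} proved that $(M,M)$ is admissible, where
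\[
M=\begin{cases}r+1/2+\sqrt{r^2+1/4}&\text{if $P$ is a monomial,}\\ r+1+\sqrt{r(r+1)}&\text{otherwise.}\end{cases}
\]
This requires $\gamma<1/(2r)$ and gives $\mu>2r-1/2$, whereas Dirichlet's principle only forces $\mu\ge r$. We prove two improvements.

\begin{theorem}\label{th-1}
Put $g=m$. If $s_1=\ldots=s_m$ and $\alpha_j=\alpha_1\beta^{j-1}$, where $\beta\in\QQ^*$ and $q$ are multiplicatively independent, one may put $g=s_1$ instead. Suppose that $r\ge16g$. Then the following pairs are admissible:
\begin{align}
M_1&=8r,&M_2&=2\sqrt{gr}+9g;\label{eq-pair-1}\\
M_1&=(1+4\eps+16\eps^2)r,&M_2&=3\eps^{-1}\sqrt{gr}\qquad\bigl((g/r)^{1/4}\le\eps\le1/2\bigr).\label{eq-pair-2}
\end{align}
\end{theorem}

\begin{theorem}\label{th-2}
For all $d$ and $S$ there is an effectively computable $M'<M$, depending only on $d$, $S$ and on whether $P$ is a monomial, such that $(M',M')$ is admissible.
\end{theorem}

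By \eqref{eq-pair-1}, the range of $\gamma$ grows from order $1/r$ to order $1/\sqrt{gr}$. By \eqref{eq-pair-2}, for $q\in\ZZ$ one can take
\[
\mu=r+4g^{1/4}r^{3/4}+16\sqrt{gr}-1.
\]
More generally, $\mu=(1+o(1))r$ whenever $g=o(r)$ and $\gamma=o(1/\sqrt{gr})$, and this exponent is asymptotically best possible. For instance, $g=1$ for the derivatives of the Tschakaloff function ($P=z$) or of the $q$-exponential function ($P=z-1$) at one point, and also for their values along a geometric progression as in Theorem~\ref{th-1}.

Theorem~\ref{th-2} improves both the exponent and the range of~\cite{Rochev} in every case. For $P=z$ and $S=1$ it gives an absolute constant $c>0$ such that the irrationality exponent of $\sum_{n\ge0}\alpha^nq^{-n(n+1)/2}$ is at most $(3+\sqrt5)/2-c$ for all $\alpha\in\QQ^*$ and all integers $q$ with $|q|\ge2$. The bound $(3+\sqrt5)/2$ is due to Bundschuh~\cite{Bundschuh}. Koizumi and Yokoi~\cite{KY} recently lowered it to $18/7$ at the point $\alpha=1$.

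The result of~\cite{Rochev} extends work of Stihl~\cite{Stihl} and Katsurada~\cite{Katsurada}; see also~\cite{Matala-aho} for the $q$-exponential function. Hankel determinants~\cite{KRVZ,Rochev-Izv} allow larger $\gamma$ than~\cite{Rochev} does, but those papers give no measure polynomial in~$H$. As far as we know, no earlier result reaches $\mu\sim r$ or a range of $\gamma$ of larger order than~$1/r$.

One expects the exponent $r$ for every rational $q$, and we do not prove this. The exponent of Theorem~\ref{th-1} for $q\in\ZZ$ beats that of~\cite{Rochev} only when $r/g$ is large ($r\ge1800g$ suffices). The gain in Theorem~\ref{th-2} is small and we have not evaluated it; sharper bounds are known for some special functions and points.

Both proofs start from the linear forms of~\cite{Rochev}. For Theorem~\ref{th-1} we multiply them by exponential polynomials, somewhat as in Chudnovsky's graded approximations~\cite{Chudnovsky}, and estimate an interpolation determinant in the manner of Laurent~\cite{Laurent}. Its non-vanishing comes from Shidlovskii's determinant argument, whose $q$-difference versions appear in~\cite{AMV,Bertrand}. For Theorem~\ref{th-2} we use Siegel's lemma to combine two consecutive forms into one with a large cyclotomic divisor. Cyclotomic divisors of Hankel determinants were used in~\cite{KRVZ,Rochev-Izv}.

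\section{Construction of auxiliary linear forms}

Constants $C$, and those implied by $O(\cdot)$, may depend on $q,P,\alpha_j,s_j$ and on the fixed parameters $W,R,\lambda,\delta,\vartheta$ introduced below, but never on~$\vec A$.

We first recall the forms of~\cite{Rochev}. With variables $\vec x=(x_0,x_{j,k,\sigma})$, put
\[
u_n=\sum_{j,k,\sigma}\sigma!\binom n\sigma(\alpha_jq^k)^{n-\sigma}x_{j,k,\sigma},\qquad
v_n=E_n\Bigl(x_0+\sum_{i=0}^n\frac{u_i}{E_i}\Bigr)\qquad(n\ge0),
\]
so that $\Lambda=x_0+\sum_{i\ge0}u_i/E_i$ and
\begin{equation}\label{eq-rec}
v_n=P(q^n)v_{n-1}+u_n\qquad(n\ge1).
\end{equation}
Let $\mc B$ be the shift $n\mapsto n-1$, and let
\[
\chi(x)=\prod_{j=1}^m(1-\alpha_jx)^{s_j},\qquad F_l(x)=\prod_{k=1}^l\chi(q^{-k}x).
\]
Choose a positive multiple $D$ of $q_1q_2$ with $DP\in\ZZ[z]$ and $D\alpha_jq^k\in\ZZ$ for all $j$ and $0\le k<d$. For $n\ge Sl\ge0$ put
\[
v_{l,n}=F_l(\mc B)v_n,\qquad w_{l,n}=D^nq_1^{Sl(l+1)/2}q_2^{dn(n+1)/2}v_{l,n}.
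\]
Let $\eps_0=1$ if $P$ is a monomial and $\eps_0=0$ otherwise, and set
\[
\Phi(l,n)=\frac{dn^2}2+ln-\frac{Sl^2}2+\frac{\eps_0l^2}{2d},\qquad
\Psi(l,n)=ln-Sl^2+\frac{\eps_0l^2}{2d}.
\]
We write $\mc H(\cdot)$ for the largest absolute value of a coefficient of a linear form. The next lemma collects Lemmas~2 and~5 and Section~4 of~\cite{Rochev}, where no restriction on $\gamma$ is used.

\begin{lemma}\label{lem-Rochev}
Let $n\ge Sl\ge0$.
\begin{enumerate}
\item[(i)] The form $w_{l,n}$ has integer coefficients, and $\mc H(w_{l,n})\le|q_1|^{\Phi(l,n)-\Psi(l,n)+O(n+1)}$.
\item[(ii)] If $\vec\omega\in\CC^{1+r}$ and $\Lambda(\vec\omega)=0$, then
$|w_{l,n}(\vec\omega)|\le\max|\omega_{j,k,\sigma}|\cdot|q_1|^{\gamma\Phi(l,n)-\Psi(l,n)+O(n+1)}$.
\item[(iii)] The forms $v_{l,n},v_{l,n+1},\ldots,v_{l,n+r}$ are linearly independent.
\end{enumerate}
\end{lemma}

We now prepare the proof of Theorem~\ref{th-1}. Let $\mc R$ be the $\QQ$-algebra of sequences with basis $n^\tau\beta^n$ ($\tau\ge0$, $\beta\in\QQ^*$); coordinates refer to this basis. The shift $\T\colon n\mapsto n+1$ acts on $\mc R$, and we extend it to $\mc R((X^{-1}))$ by $\T X=qX$. A subspace is \emph{stable} if $\T$ maps it into itself. The product of two subspaces is the span of the products of their elements. For a $\QQ$-space $Z$ we write $Z(X)=Z\otimes\QQ(X)$.

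Let $U$ be the span of the sequences $n^\sigma\alpha_j^n$ with $\sigma<s_j$. Fix $\vec A\in\ZZ^{1+r}$ with not all $A_{j,k,\sigma}$ zero. Then $u_n(\vec A)=\sum_{a=0}^{d-1}u^{(a)}(n)q^{an}$ with $u^{(a)}\in U$. Let $U_0\ne0$ be the smallest stable space containing all the $u^{(a)}$. Put $u=\sum_au^{(a)}X^a$ and
\begin{equation}\label{eq-y}
y=-\sum_{i=1}^\infty\frac{\T^iu}{P(qX)\cdots P(q^iX)}=\sum_{k=1}^\infty c_kX^{-k},\qquad c_k\in U_0.
\end{equation}
Then $\T y=P(qX)y+\T u$. We set $c_k=0$ for $k\le0$.

\begin{lemma}\label{lem-expansion}
The coordinates of $c_k$ have absolute value at most $HC^k$. They become integers after multiplication by $D_1^kq_1^{\lfloor k^2/(2d)\rfloor}$, where $D_1\in\NN$ is independent of $k$ and~$\vec A$. For $l,n\ge0$,
\begin{equation}\label{eq-tail}
\Bigl|v_n(\vec A)-\Lambda(\vec A)E_n-\sum_{k=1}^lc_k(n)q^{-kn}\Bigr|\le HC^{l+n+1}|q|^{-ln}.
\end{equation}
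\end{lemma}

\begin{proof}
For a suitable constant $X_0>1$, each coordinate of the first series in \eqref{eq-y} converges uniformly on $|X|\ge X_0$ and is $O(H)$ there. By Cauchy's inequality the coordinates of $c_k$ are $O(HX_0^k)$. The value of that series at $n$ and $X=q^n$ is $v_n(\vec A)-\Lambda(\vec A)E_n$. This gives \eqref{eq-tail} when $|q|^n\ge2X_0$. For the finitely many other $n$, the left side is at most $HC^{l+1}$ and $|q|^{ln}\le(2X_0)^l$, so it suffices to enlarge~$C$.

Write $1/P(z)=\sum_{e\ge d}\pi_ez^{-e}$. Then $D_2^e\pi_e\in\ZZ$ for some fixed $D_2\in\NN$. The coefficient $c_k$ is a sum of terms $-\pi_{e_1}\cdots\pi_{e_i}q^{-\varkappa}\T^iu^{(a)}$, where $e_t\ge d$, $e_1+\ldots+e_i=k+a$ and $\varkappa=\sum_tte_t-ai$. Here $i\le k$ and
\[
0\le\varkappa\le ik-\frac{di(i-1)}2\le\frac{(k+d/2)^2}{2d},
\]
which proves the assertion on denominators.
\end{proof}

A \emph{multiplier space} is a non-zero space $W$ spanned by finitely many sequences $n^\tau\beta_i^n$ ($0\le\tau<\tau_i$), such that no quotient of two distinct elements of the set $\{\beta_i\alpha_j\}$ lies in~$q^\ZZ$. Given such a space, consider expressions
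\[
\xi=Q\yy+\Pi,\qquad Q\in W[X],\quad\Pi\in(WU)[X],
\]
where $\yy$ is a symbol obeying $\T\yy=P(qX)\yy+\T u$. Each has an \emph{expansion} and \emph{values}
\[
\hat\xi=Qy+\Pi,\qquad\xi[n]=Q(n,q^n)v_n(\vec A)+\Pi(n,q^n)\quad(n\ge0).
\]
The expansion of $\T\xi$ is $\T\hat\xi$, and $(\T\xi)[n]=\xi[n+1]$ by \eqref{eq-rec}. For $e=a+db$ with $0\le a<d$ and $b\ge0$ put
\begin{equation}\label{eq-ye}
\yy_e=X^a\T^b\yy=Q_e\yy+\Pi_e.
\end{equation}
Here $Q_e\in\QQ[X]$ has degree exactly $e$, and $\Pi_e\in U_0[X]$.

Next we construct the forms for Theorem~\ref{th-2}. Fix a fraction $\vartheta=\nu'/\nu$ in lowest terms with $\nu>0$ and $S<\vartheta<3S$. Let $\Delta$ be a multiple of~$4$, large in terms of $q,P,\alpha_j,s_j,\vartheta$. The symbol $O_*(\cdot)$ indicates a constant effectively computable from $d$ and $S$ alone. In particular, such a constant is independent of~$\nu$.

\begin{lemma}\label{lem-Siegel}
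There are non-zero $B_0,B_1\in\ZZ[X^{\pm1},Y]$, with coefficients at most $|q_1|^{O_*(\Delta^2)}$ in absolute value, involving only monomials $X^aY^b$ with
\begin{equation}\label{eq-strip}
0\le b<4r\Delta,\qquad0\le a+\vartheta b<3\Delta/4,
\end{equation}
and having the following property. For $l\ge\Delta$ the forms
\[
z_{l,n}=B_0(q^l,q^n)v_{l,n}+B_1(q^l,q^n)v_{l,n-1}\qquad(n>Sl)
\]
are divisible in $\ZZ[1/D][\vec x]$ by each of the numbers $q^{l-i}-1$, $0\le i<\Delta$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq-congruence}
v_{l,n}\equiv P(q^n)v_{l,n-1}\pmod{q^l-1}\qquad(l\ge1,\ n>Sl).
\end{equation}
Regard $q$ for the moment as an indeterminate. Both sides are Laurent polynomials in $q$ over $\ZZ[1/D][\vec x]$, so it suffices to compare them at a root of unity $q$ of any order $e$ dividing~$l$. There $F_l(\mc B)=\prod_j(1-\alpha_j^e\mc B^e)^{s_jl/e}$. This operator annihilates $u_n$ and commutes with multiplication by $P(q^n)$. Applying it to \eqref{eq-rec} gives \eqref{eq-congruence}.

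Write $F_i(x)=\sum_{e=0}^{Si}F_{i,e}x^e$, and for $\iota\in\{0,1\}$ put
\[
\Theta_{i,\iota}(Y)=\sum_{e=0}^{Si}F_{i,e}\prod_{t=e+\iota}^{Si}P(q^{-t}Y).
\]
For $i<\Delta$ this polynomial has degree at most $r\Delta$. It is non-zero, because the term $e=0$ has the largest degree. Modulo $q^{l-i}-1$ we have $q^l\equiv q^i$ and $F_l\equiv F_iF_{l-i}$. Hence \eqref{eq-congruence} gives
\[
v_{l,n-\iota}\equiv\Theta_{i,\iota}(q^n)\,v_{l-i,n-Si-1}\pmod{q^{l-i}-1}.
\]
It is therefore enough to satisfy the identities
\begin{equation}\label{eq-system}
B_0(q^i,Y)\Theta_{i,0}(Y)+B_1(q^i,Y)\Theta_{i,1}(Y)=0\qquad(0\le i<\Delta).
\end{equation}

These are at most $5r\Delta^2$ linear equations in $6r\Delta^2$ unknowns. Their coefficients are Laurent polynomials in $q$ with exponents $O_*(\Delta^2)$, whose own coefficients have size and common denominator at most $C^\Delta$. Siegel's lemma gives a non-trivial integer solution of the required size. If one of $B_0,B_1$ were zero, the other would vanish at $X=q^i$ for all $0\le i<\Delta$. This is impossible, since for each $b$ only $3\Delta/4$ consecutive exponents $a$ occur.
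\end{proof}

\section{Non-vanishing lemmas}

In the next two lemmas $W$ is a multiplier space, and not all $A_{j,k,\sigma}$ are zero.

\begin{lemma}\label{lem-zero}
Let $Q\in W[X]$ be non-zero of degree less than $L$, let $W'$ be the smallest stable space containing its coefficients, and let $V=W'U_0$. Let $\xi=Q\yy+\Pi$ with $\Pi\in V[X]$. If $\hat\xi\in X^{-l}V[[X^{-1}]]$, where $l\in\ZZ$, and $\xi[n]=0$ for $K$ consecutive integers $n\ge0$, then
\[
K\le L\dim W'-l\dim V+O(1).
\]
\end{lemma}

\begin{proof}
Let $\mc N$ be the $\QQ(X)$-span of $\xi,\T\xi,\ldots$ in $\mc M=W'(X)\yy\oplus V(X)$. We claim that $\mc N=\mc M$.

For $Z=W'$ or $Z=V$, the spectra of $\T$ on the spaces $ZX^k$ ($k\ge0$) are pairwise disjoint, by the definition of a multiplier space. So each term of a polynomial in $Z[X]$ can be isolated by a polynomial in~$\T$. It follows that every stable $\QQ(X)$-subspace of $Z(X)$ equals $Z_0(X)$ for some stable $Z_0\subset Z$. Consequently $\mc N$ projects onto $W'(X)\yy$, and $\mc N\cap V(X)=V_0(X)$ with $V_0$ stable.

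For each $\psi\in W'$ there is thus a unique $\varphi(\psi)\in(V/V_0)(X)$ with $\psi\yy\equiv\varphi(\psi)$ modulo~$\mc N$. Let $\T$ act on $Z=\operatorname{Hom}(W',V/V_0)$ by conjugation. Multiplication defines a map $U_0\to Z$ commuting with $\T$; denote the image of $u$ by $\bar u\in Z[X]$. Applying $\T$ to the congruence, we find that $\varphi\in Z(X)$ satisfies
\begin{equation}\label{eq-phi}
\T\varphi=P(qX)\varphi+\T\bar u.
\end{equation}
Replace $\varphi$ by its projection to the sum of the generalized eigenspaces of $\T$ in $Z$ belonging to $\alpha_1,\ldots,\alpha_m$. The projection fixes $\bar u$, so \eqref{eq-phi} still holds.

If $\varphi$ had non-zero poles, and $x$ were one of least modulus, only the left side of \eqref{eq-phi} would have a pole at $x/q$. A pole of order $k\ge1$ at zero would make $P(0)q^k$ one of the eigenvalues $\alpha_j$, contrary to \eqref{eq-cond}. So $\varphi$ is a polynomial. Since $\deg\bar u<d$, comparison of degrees gives $\varphi=0$ and $\bar u=0$. Thus $W'u^{(a)}\subset V_0$ for all~$a$. By stability $V_0=V$, and the claim follows.

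Put $\rho=\dim W'+\dim V$. By the claim, $\xi,\ldots,\T^{\rho-1}\xi$ is a basis of $\mc M$. Choose bases $(\psi_i)$ of $W'$ and $(\psi'_i)$ of $V$. Form the matrix whose rows express $\xi,\ldots,\T^{\rho-1}\xi$ in terms of the $\psi_i\yy$ and $\psi'_i$. Its determinant $\mc C(X)$ is a non-zero polynomial. The first $\dim W'$ columns have degree less than $L+d\rho$. Adding $\QQ((X^{-1}))$-multiples of them to the other columns turns the latter into the coordinates of $\hat\xi,\ldots,\T^{\rho-1}\hat\xi$. Hence
\[
\deg\mc C\le(L+d\rho)\dim W'-l\dim V.
\]
If $\xi[n]=\ldots=\xi[n+\rho-1]=0$, the matrix at $X=q^n$ annihilates the vector with entries $\psi_i(n)v_n(\vec A)$ and $\psi'_i(n)$. This vector is non-zero, because $W'$ and $U_0$, and hence $V$, contain sequences of the form $\beta^n$. So $\mc C$ has at least $K-\rho+1$ roots, and the lemma follows.
\end{proof}

For $(\psi_0,\ldots,\psi_{L-1})\in W^L$ put $\xi=\sum_e\psi_e\yy_e$, and write $\hat\xi=\sum_{k>-d}\hat\xi_kX^{-k}$. Given $l\ge0$, we call the coordinates of the $\hat\xi_k\in WU$ with $-d<k\le l$ the \emph{coefficient functionals} on~$W^L$.

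\begin{lemma}\label{lem-basis}
For all integers $K\ge1$ and $l\ge0$ there is a positive integer
\[
L\le\frac{K+(l+d)\dim WU}{\dim W}+1
\]
with the following property. A maximal independent set of coefficient functionals can be completed to a basis of the dual of $W^L$ by functionals $\xi\mapsto\xi[n]$ with $0\le n<K+O(1)$, and at least $K$ of these are used.
\end{lemma}

\begin{proof}
Let $\varkappa(L)$ be the maximum of $L\dim W'-(l+d)\dim W'U_0$ over the non-zero stable $W'\subset W$. Take the least $L$ with $\varkappa(L)\ge K$. It satisfies the stated bound, and $\varkappa(L)<K+\dim W$.

On $(W')^L$ each $\hat\xi_k$ takes values in $W'U_0$. So the common kernel of the coefficient functionals has dimension at least~$K$. Consider a non-zero element of this kernel. By \eqref{eq-ye}, the coefficients of $Q=\sum\psi_eQ_e$ span the same space as the $\psi_e$. Hence Lemma~\ref{lem-zero} applies, and shows that at most $\varkappa(L)+O(1)=K+O(1)$ consecutive values $\xi[n]$ vanish. Thus the first $K+O(1)$ values span the dual of the kernel.
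\end{proof}

\begin{lemma}\label{lem-z}
For every non-zero $\vec A\in\ZZ^{1+r}$ and every $\tau_0\in\NN$ there are integers $\tau,t$ such that
\[
0\le\tau-\tau_0\le O_*(\Delta^2/\tau_0),\qquad0<t\le O_*(\Delta/\nu),\qquad z_{\nu\tau,\nu'\tau+t}(\vec A)\ne0.
\]
\end{lemma}

\begin{proof}
Write $P=\sum p_iz^i$. The operator $F_{l+d}(q^d\mc B)$ annihilates $u_n$. Applying it to \eqref{eq-rec}, as in \cite[Lemma~1]{Rochev}, we get for $n>Sl+r$
\begin{equation}\label{eq-long}
\prod_{k=0}^{d-1}\chi(q^k\mc B)\,v_{l,n}=\sum_{i=0}^dp_iq^{in}\prod_{k=0}^{d-i-1}\chi(q^k\mc B)\prod_{k=1}^i\chi(q^{-k-l}\mc B)\,v_{l,n-1}.
\end{equation}
This expresses $v_{l,n}$ through $v_{l,n-1},\ldots,v_{l,n-r-1}$, with coefficients that are fixed Laurent polynomials in $X=q^l$ and $Y=q^n$. Together with the equations $z_{l,n-e}=0$ ($0\le e\le r$), it forms a square linear system in $v_{l,n},\ldots,v_{l,n-r-1}$. Let $\mc C(X,Y)\in\QQ[X^{\pm1},Y]$ be its determinant. By Lemma~\ref{lem-Rochev}(iii),
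\begin{equation}\label{eq-implication}
z_{l,n}(\vec A)=\ldots=z_{l,n-r}(\vec A)=0\quad\Longrightarrow\quad\mc C(q^l,q^n)=0.
\end{equation}

We show that $\mc C\ne0$. Fix an $l$ that is very large in terms of $B_0,B_1$ and $\Delta$; in particular $B_0(q^l,Y)$ and $B_1(q^l,Y)$ are non-zero. By \eqref{eq-rec},
\begin{equation}\label{eq-zQ}
z_{l,n+Sl+1}=Q(q^n)v_n+\sum_{e=1}^{Sl+1}Q^{(e)}(q^n)u_{n+e}
\end{equation}
with polynomials $Q,Q^{(e)}$ over $\QQ$. Suppose $Q=0$. Then this form does not involve $x_0$, and its coefficients are combinations of sequences $n^\sigma(\alpha_jq^k)^n$ with $k\ge0$. By Lemma~\ref{lem-Rochev}(ii) they are at most $C^n|q|^{(4r\Delta-l)n}$ in absolute value for large $n$, with $C$ independent of~$l$. We may assume $C|q|^{4r\Delta-l}<\min_j|\alpha_j|$, and then they vanish identically. This contradicts Lemma~\ref{lem-Rochev}(iii). So $Q\ne0$.

Now suppose $\mc C=0$. For large $n$, the relation $B_0(q^l,q^n)\tilde v_n+B_1(q^l,q^n)\tilde v_{n-1}=0$ defines a non-zero rational sequence $\tilde v_n$. The $r+1$ equations $z_{l,n-e}=0$ of our system are then independent, so $\tilde v_n$ also satisfies the recurrence \eqref{eq-long}. By Lemma~\ref{lem-Rochev}(iii), after scaling, $\tilde v_n=v_{l,n}(\vec\omega)$ for some non-zero $\vec\omega\in\ZZ^{1+r}$. Thus $z_{l,n}(\vec\omega)=0$ for all large~$n$. If all $\omega_{j,k,\sigma}$ are zero, this is false because \eqref{eq-zQ} becomes $Q(q^n)E_n\omega_0$. Otherwise it contradicts Lemma~\ref{lem-zero}, applied with $W=\QQ$ and with $\vec\omega$ in place of~$\vec A$. Hence $\mc C\ne0$.

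Put $\mc C_t(T)=\mc C(T^\nu,q^tT^{\nu'})$. If $\mc C_t=0$, then $\mc C(T^\nu,Y)$ has the $\nu$ roots $Y=\zeta q^tT^{\nu'}$, $\zeta^\nu=1$, since $\gcd(\nu,\nu')=1$. As $\deg_Y\mc C=O_*(\Delta)$, there is a $t$ with $r<t\le O_*(\Delta/\nu)$ and $\mc C_t\ne0$.

After denominators are cleared, $\mc C_t$ has integer coefficients of absolute value at most $|q_1|^{O_*(\Delta^2)}$. If it vanishes at $q^\tau$ for $k$ integers $\tau\ge\tau_0$, then by Gauss's lemma $q_1^{k\tau_0}$ divides its lowest non-zero coefficient. Hence $k=O_*(\Delta^2/\tau_0)$. It remains to apply \eqref{eq-implication}, decreasing $t$ by at most~$r$.
\end{proof}

\section{Main propositions}

\begin{proposition}\label{prop-1}
Let $W$ be a multiplier space. Let $R,\lambda,\delta$ be positive numbers with
\[
R\ge d\dim WU,\qquad\delta\ge\frac{1+R\lambda}{d\dim W},\qquad G:=\lambda-R\lambda^2\Bigl(\delta+\frac\lambda3\Bigr)>0.
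\]
Then the following pair is admissible:
\[
M_1=\frac{(1+R\lambda)\bigl((1+\delta)^2+2\lambda\bigr)}G,\qquad M_2=\frac{1/3+\delta+\delta^2+\lambda}G.
\]
\end{proposition}

\begin{proof}
Let $\gamma<1/M_2$. We may assume that some $A_{j,k,\sigma}$ is non-zero, since otherwise $|\Lambda(\vec A)|\ge1$. Suppose that $K\in\NN$ satisfies
\begin{equation}\label{eq-assumption}
|\Lambda(\vec A)|\le H|q|^{-dK^2((1+\delta)^2+2\lambda)/2}.
\end{equation}
Apply Lemma~\ref{lem-basis} with $l=\lfloor d\lambda K\rfloor$. Evaluate the resulting basis of functionals on the elements $\psi\yy_e$, where $\psi$ runs over the basis sequences of $W$ and $e=a+db<L$. This gives a non-zero rational determinant $\mc D$ of order $O(K)$, with one row for each functional. The bound for $L$ gives $b\le\delta K+O(1)$.

Consider first the rows of coefficient functionals. There are at most $R/d$ of them for each $k$, so at most $R\lambda K+O(1)$ in all. Their entries are coordinates of $q^{-(k+a)b}\psi\,\T^bc_{k+a}$. By Lemma~\ref{lem-expansion}, the entries of such a row have absolute value at most $HC^K$ and a common denominator at most $C^K|q_1|^{k^2/(2d)+\delta Kk}$. The product of these denominators is at most
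\[
|q_1|^{dK^3R\lambda^2(\delta+\lambda/3)/2+O(K^2)}.
\]

The row of $\xi\mapsto\xi[n]$ has entries $\psi(n)q^{an}v_{n+b}(\vec A)$. By Lemma~\ref{lem-Rochev}(i) with $l=0$, they have a common denominator at most $C^K|q_2|^{d(n+\delta K)^2/2}$. The product of these denominators is at most
\[
|q_1|^{\gamma dK^3(1/3+\delta+\delta^2)/2+O(K^2)}.
\]

To bound $|\mc D|$ from above, subtract from the row of $\xi[n]$ the functional $\sum_{k\le l}\hat\xi_k(n)q^{-kn}$. It lies in the span of the coefficient rows, so $\mc D$ is unchanged. The entries become
\[
\psi(n)q^{an}\Bigl(v_{n+b}(\vec A)-\sum_{k=1}^{l+a}c_k(n+b)q^{-k(n+b)}\Bigr).
\]
By \eqref{eq-assumption} we have $|\Lambda(\vec A)E_{n+b}|\le HC^K|q|^{-ln}$. So by \eqref{eq-tail} the new entries have absolute value at most $HC^K|q|^{-ln}$. There are $K+O(1)$ such rows, and their indices $n$ sum to at least $K(K-1)/2$. Hence
\[
|\mc D|\le H^{(1+R\lambda)K+O(1)}|q_1|^{-(1-\gamma)d\lambda K^3/2+O(K^2)}.
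\]

The product of $\mc D$ and all the denominators is a non-zero integer. With $h=\log H/\log|q_1|$ this yields
\[
\frac d2G(1-\gamma M_2)K^3\le\bigl((1+R\lambda)K+O(1)\bigr)h+O(K^2).
\]
This inequality fails for a suitable integer
\[
K=\Bigl(\frac{2(1+R\lambda)h}{dG(1-\gamma M_2)}\Bigr)^{1/2}+O(1).
\]
For that $K$, therefore, \eqref{eq-assumption} is false. Since $|q|=|q_1|^{1-\gamma}$, this is the required lower bound.
\end{proof}

\begin{proposition}\label{prop-2}
Suppose that $\nu$ exceeds a certain constant, effectively computable from $d$ and~$S$. Put $\Phi_1=\Phi(1,\vartheta)$ and $\Psi_1=\Psi(1,\vartheta)+\nu^{-3}/5$. Then for every sufficiently large multiple $l_0$ of $4\nu^3$ and every non-zero $\vec A\in\ZZ^{1+r}$ there is a linear form $z\in\ZZ[\vec x]$ such that
\begin{enumerate}
\item[(i)] $\mc H(z)\le|q_1|^{(\Phi_1-\Psi_1)l_0^2}$;
\item[(ii)] $|z(\vec\omega)|\le\max|\omega_{j,k,\sigma}|\cdot|q_1|^{(\gamma\Phi_1-\Psi_1)l_0^2}$ whenever $\Lambda(\vec\omega)=0$;
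\item[(iii)] $z(\vec A)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Delta=l_0/\nu^3$ and $\tau_0=l_0/\nu$. Lemma~\ref{lem-z} gives $l$ and $n=\vartheta l+t$ with $z_{l,n}(\vec A)\ne0$ and
\[
0\le l-l_0\le O_*(\nu^{-4}l_0),\qquad0<t\le O_*(\nu^{-4}l_0).
\]
For the monomials \eqref{eq-strip}, the exponent $al+bn=(a+\vartheta b)l+bt$ lies between $0$ and $J=3\Delta l/4+4r\Delta t$. Thus $q_2^JB_0(q^l,q^n)$ and $q_2^JB_1(q^l,q^n)$ are integers of absolute value at most
\begin{equation}\label{eq-loss}
|q_1|^{J+O_*(\Delta^2)}=|q_1|^{(3\nu^{-3}/4+O_*(\nu^{-4}))l_0^2}.
\end{equation}
The form
\[
z'=q_2^J\bigl(B_0(q^l,q^n)w_{l,n}+Dq_2^{dn}B_1(q^l,q^n)w_{l,n-1}\bigr)
\]
has integer coefficients, and equals $z_{l,n}$ times a unit of $\ZZ[1/D]$.

Put $N_e=|q_1^e-q_2^e|=|q_1|^{e+O(1)}$. Let $I$ be the least common multiple of the $N_{l-i}$ ($0\le i<\Delta$), and let $I'$ be its largest divisor prime to~$D$. By Lemma~\ref{lem-Siegel}, the form $z=z'/I'$ has integer coefficients. It satisfies~(iii).

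Recall that $\gcd(N_e,N_{e'})$ divides $N_{|e-e'|}$. For each prime, compare every $N_{l-i}$ with one of greatest valuation at that prime. This shows that $\prod_iN_{l-i}$ divides $I\prod_{0<e<\Delta}N_e^2$. Moreover $I/I'\le l^{O(1)}$, because $\operatorname{ord}_pN_e\le\operatorname{ord}_pe+O(1)$ for each prime $p$ dividing~$D$. Hence
\begin{equation}\label{eq-gain}
I'\ge|q_1|^{\Delta l-O_*(\Delta^2)}\ge|q_1|^{(\nu^{-3}-O_*(\nu^{-4}))l_0^2}.
\end{equation}

At $(l,n)$ and at $(l,n-1)$, the values of $\Phi$ and $\Psi$ differ from $\Phi(1,\vartheta)l_0^2$ and $\Psi(1,\vartheta)l_0^2$ by $O_*(\nu^{-4}l_0^2)$. By \eqref{eq-loss} and \eqref{eq-gain}, the bounds of Lemma~\ref{lem-Rochev}(i),(ii) hold for $z$ with the extra factor $|q_1|^{(-\nu^{-3}/4+O_*(\nu^{-4}))l_0^2}$. For large $\nu$ this gives (i) and~(ii).
\end{proof}

\section{Proof of Theorem~\ref{th-1}}

Let $0<\eps\le1$ and $N=1+\lfloor\eps S/g\rfloor$. Take $W$ spanned by $1,n,\ldots,n^{N-1}$ for the choice $g=m$, and by $1,\beta^n,\ldots,\beta^{(N-1)n}$ for the choice $g=s_1$. In both cases $W$ is a multiplier space, and
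\[
\dim WU=S+g(N-1)\le(1+\eps)S.
\]
Put $t=\sqrt{g/r}\le1/4$ and
\[
R=(1+\eps)r,\qquad\lambda=\frac{\eps}{2(1+\eps)\sqrt{gr}},\qquad\delta=\frac t2+\frac{t^2}\eps.
\]
Then $R\lambda=\eps/(2t)$, $dN\ge\eps/t^2$ and $\lambda\le t/4$. It follows that $\delta\ge(1+R\lambda)/(dN)$ and $G/\lambda\ge1-7\eps/24-t/2>0$. Proposition~\ref{prop-1} gives an admissible pair with
\begin{align}
\frac{M_1}r&\le\frac{(1+\eps)(1+2t/\eps)\bigl((1+\delta)^2+t/2\bigr)}{1-7\eps/24-t/2},\label{eq-M1}\\
\frac{M_2}{\sqrt{gr}}&\le\frac{t+2(1+1/\eps)(1/3+\delta+\delta^2)}{1-7\eps/24-t/2}.\label{eq-M2}
\end{align}
Note that a pair stays admissible when its entries are increased.

First take $\eps=1$. The right side of \eqref{eq-M1} increases with $t$ and is less than $8$ at $t=1/4$. The right side of \eqref{eq-M2} is a power series in $t$ with non-negative coefficients, hence convex. It equals $32/17<2$ at $t=0$ and $475/112<17/4$ at $t=1/4$, so it is at most $2+9t$. This proves \eqref{eq-pair-1}.

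Now let $t\le\eps^2\le1/4$. Then $\delta\le\eps^2$ and $t\le\eps/2$. From \eqref{eq-M2} we get $\eps M_2/\sqrt{gr}\le99/35<3$, and from \eqref{eq-M1}
\[
\frac{M_1}r\le\frac{(1+\eps)(1+2\eps)(1+5\eps^2/2+\eps^4)}{1-13\eps/24}=1+\frac{85}{24}\eps+\ldots
\]
This series has non-negative coefficients, and its value at $\eps=1/2$ is $243/35<7$. So it is at most $1+\frac{85}{24}\eps+\frac{203}{12}\eps^2\le1+4\eps+16\eps^2$. This proves \eqref{eq-pair-2}.\qed

\section{Proof of Theorem~\ref{th-2}}

The number $\vartheta_0=(M-1)/d$ lies strictly between $S$ and $3S$. It is irrational, since neither $4r^2+1$ nor $r(r+1)$ is a square. From $(M-1)^2=(2r-\eps_0)(M-1)+r$ we obtain the identity
\[
\Phi(1,\vartheta)-M\Psi(1,\vartheta)=\frac d2(\vartheta-\vartheta_0)^2.
\]
Let $\vartheta=\nu'/\nu\in(S,3S)$ be a convergent of $\vartheta_0$, with $\nu\ge2$ large enough for Proposition~\ref{prop-2}. Since $|\vartheta-\vartheta_0|<\nu^{-2}$ and $M>2d$,
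\[
\Phi_1-M\Psi_1<\frac d{2\nu^4}-\frac M{5\nu^3}<0.
\]
Thus $M':=\Phi_1/\Psi_1<M$, and $M'$ is effectively computable from $d$, $S$ and~$\eps_0$.

Let $\gamma<1/M'$ and $\vec A\ne\vec0$, and put $h=\log H/\log|q_1|$. Take the least $l_0$ allowed in Proposition~\ref{prop-2} for which $H|q_1|^{(\gamma\Phi_1-\Psi_1)l_0^2}\le1/2$. Then
\[
l_0^2=\frac h{\Psi_1-\gamma\Phi_1}+O(\sqrt h).
\]
Let $z$ be the form given by that proposition, and let $\vec\omega=\vec A-(\Lambda(\vec A),0,\ldots,0)$. Then $\Lambda(\vec\omega)=0$, so $|z(\vec\omega)|\le1/2$, while $|z(\vec A)|\ge1$. Therefore
\[
\frac12\le|z(\vec A)-z(\vec\omega)|\le|\Lambda(\vec A)|\cdot|q_1|^{(\Phi_1-\Psi_1)l_0^2}.
\]
This is the required estimate, with
\[
\mu=\frac{\Phi_1-\Psi_1}{\Psi_1-\gamma\Phi_1}=\frac{(1-\gamma)M'}{1-\gamma M'}-1.
\]
Hence $(M',M')$ is admissible.\qed

\end{document}
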